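\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}

\title{Optimal resonator positions on a spherical gravitational wave antenna:
the weakest quadrupole coupling for every number of resonators except eight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A sphere carrying $K$ identical radial resonators is described by five coupling
eigenvalues whose sum is $K$. The smallest one fixes the narrowest frequency doublet of
the detector and, outside the doublets, the readout noise of its worst channel. We
maximize this eigenvalue over all resonator positions, with no symmetry assumed, for
every $K\neq8$. For five resonators the maximum is $(11-\sqrt{21})/10$, reached only by
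a regular pentagon at colatitude $72.10^\circ$. This is $61\%$ above the value for the
PHC layout. For seven it is $4/3$, reached only by the three axes and four diagonals of a
cube. We also prove that eight resonators can never respond isotropically. Hence an
isotropic response, independent of source direction and sidereal time, is possible
exactly for $K=6$ and $K\ge9$.
\end{abstract}

\maketitle

\section{Introduction}

The use of an elastic sphere as a gravitational wave (GW) antenna was proposed in 1971
\cite{Forward}. Its five degenerate quadrupole modes match the five components of the
tidal field, so that one instrument can observe the whole sky. The MiniGRAIL and Mario
Schenberg detectors were built on this principle.

The modes are read by small resonators fixed to the surface, and the designer has to
decide where to put them. Johnson and Merkowitz found the TIGA, in which six radial
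resonators couple equally to all five modes \cite{JM}. Zhou and Michelson considered a
combination of radial and tangential motion \cite{ZM}. Lobo and Serrano proposed the PHC,
a ring of five radial resonators \cite{LS}, and Lobo reduced the dynamics of any radial
layout to an eigenvalue problem \cite{Lobo}. Stevenson derived requirements for isotropy
in the presence of noise, and found the bandwidth of the TIGA more uniform than that of
the PHC \cite{Stevenson}. Gasparini computed the response of the TIGA resonators as a
function of direction and sidereal time, and noted that the placement problem had no
definitive solution \cite{Gasparini}. Later studies treat partially instrumented spheres
at prescribed positions \cite{Gottardi,Lenzi}.

Related questions arise in the theory of spherical designs \cite{DGS}, which are optimal
sampling schemes for spherical harmonics when they exist \cite{DMP,Haines}. An isotropic
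layout of $K$ resonators corresponds to a centrally symmetric 5-design of $2K$ points.
Such designs need $K\ge6$ \cite{DGS}, and Reznick showed that $K=7$ is impossible
\cite{Reznick}. These results do not say which layout is best when no design exists.
Cohn and Woo proved that the seven axes and diagonals of a cube minimize a large class of
pair energies \cite{CW}, but a smallest eigenvalue is not a pair energy. The analogous
eigenvalue problem for six directions and tensors with a trace is treated in
\cite{Huang}.

In this paper we optimize over all layouts. Let $\Lambda_K$ be the largest possible
value of the smallest of the five coupling eigenvalues, normalized so that their sum is
$K$. We will prove that
\begin{equation}\label{main}
\Lambda_K=
\begin{cases}
0, & K\le4,\\
(11-\sqrt{21})/10, & K=5,\\
4/3, & K=7,\\
K/5, & K=6\ \text{or}\ K\ge9,
\end{cases}
\qquad\qquad
\frac{32+2\sqrt6}{25}\le\Lambda_8<\frac85 .
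\end{equation}
The new statements are the values for $K=5$ and $K=7$, the uniqueness of the
corresponding layouts, and the bounds for $K=8$. The first and last lines are known in
substance, and we include short derivations to make the list self-contained. We do not
determine $\Lambda_8$ exactly.

Section \ref{sec:gen} gives the response of a generic layout, the meaning of the figure
of merit, and an identity that constrains it. Section \ref{sec:iso} finds the values of
$K$ that allow isotropy. Section \ref{sec:opt} solves the cases of five and seven
resonators, and Section \ref{sec:end} summarizes.

\section{Generic resonator layouts}\label{sec:gen}

\subsection{The equations of motion}

We use the model of \cite{JM,Gasparini}. The sphere is ideal and undamped, and only its
five fundamental quadrupole modes, of frequency $\omega_0$, are kept. It carries $K$
identical radial resonators tuned to $\omega_0$, in the directions of the unit vectors
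$n_1,\dots,n_K$. The ratio of the mass of one resonator to that of the sphere is
$\epsilon$.

Let $\cH$ be the five-dimensional space of real symmetric traceless $3\times3$ matrices,
with scalar product $u\cdot w=\tr(uw)$. To a direction $n$ we associate the unit vector
\begin{equation}\label{v}
v(n)=\sqrt{\tfrac32}\left(nn^T-\tfrac13I\right),\qquad
v(n)\cdot v(n')=P_2(n\cdot n')=\frac{3(n\cdot n')^2-1}{2}.
\end{equation}
In the basis of real spherical harmonics, ordered by $|m|=0,1,2$, its components are
\begin{equation}\label{comp}
\left(P_2(\cos\theta);\ \sqrt3\sin\theta\cos\theta\,(\cos\phi,\sin\phi);\
\tfrac{\sqrt3}{2}\sin^2\theta\,(\cos2\phi,\sin2\phi)\right).
\end{equation}
Since $v(-n)=v(n)$, only the line through a resonator matters. We identify layouts that
differ by a rotation, a relabelling, or by moving resonators to their antipodes.

We write $v_i=v(n_i)$ and $t_{ij}=n_i\cdot n_j$, and call $V$ the $5\times K$ matrix with
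columns $v_i$. The mode amplitudes $b\in\cH$ and the spring elongations
$q\in\mathbb{R}^K$ obey
\begin{equation}\label{eom}
\ddot b+\omega_0^2b-\epsilon\kappa\omega_0^2Vq=\ddot h,\qquad
\ddot q+\omega_0^2q+\kappa V^T\ddot b=0 .
\end{equation}
Here $h\in\cH$ is the metric perturbation multiplied by a constant overlap factor. The
constant is $\kappa=\sqrt{5/4\pi}\,A$, where $A>0$ is the radial mode function at the
surface. The pattern matrix of \cite{Gasparini} is $\mathbf{Y}=\sqrt{5/4\pi}\,V$.

\subsection{The general solution}

The layout enters through the coupling matrix
\begin{equation}\label{F}
F=VV^T=\sum_{i=1}^Kv_iv_i^T,\qquad \tr F=K .
\end{equation}
Let $\lambda_\alpha$ be its eigenvalues and $e_\alpha$ its orthonormal eigenvectors. The
nonzero $\lambda_\alpha$ are also the nonzero eigenvalues of the matrix $P_2(t_{ij})$
introduced in \cite{Lobo}.

For $\lambda_\alpha>0$, the mode channels $p_\alpha=\lambda_\alpha^{-1/2}e_\alpha\cdot Vq$
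are orthonormal combinations of the $q_i$. Projecting Eq.~(\ref{eom}) on $e_\alpha$ gives
two coupled oscillators for each $\alpha$, with Fourier solution
\begin{equation}\label{sol}
\tilde p_\alpha=-\frac{\kappa\omega^4\sqrt{\lambda_\alpha}}{D(\lambda_\alpha)}\,
e_\alpha\cdot\tilde h,\qquad
D(\lambda)=(\omega_0^2-\omega^2)^2-\epsilon\kappa^2\lambda\,\omega_0^2\omega^2 .
\end{equation}
The components of $q$ in the kernel of $V$ are not driven. Therefore
\begin{equation}\label{q}
\tilde q_i=-\kappa\omega^4\sum_\alpha
\frac{(v_i\cdot e_\alpha)(e_\alpha\cdot\tilde h)}{D(\lambda_\alpha)} .
\end{equation}

\subsection{The figure of merit}

Two properties of the detector are controlled by the smallest eigenvalue $\lmin$.

First, the zeros of $D(\lambda_\alpha)$ form a doublet with the exact splitting
\begin{equation}\label{split}
\omega_{\alpha+}-\omega_{\alpha-}=\kappa\omega_0\sqrt{\epsilon\lambda_\alpha}.
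\end{equation}
The splitting is the rate at which the mode exchanges energy with the resonators, and it
sets the scale of the useful bandwidth. The narrowest doublet belongs to $\lmin$.

Second, suppose that the $q_i$ are read with independent noises of equal spectral
density $S$. Referred to the wave, the readout noise of channel $\alpha$ is
$S\,D(\lambda_\alpha)^2/(\kappa^2\omega^8\lambda_\alpha)$. At any frequency where
$D(K)>0$, and which is thus outside the doublets of every layout, this is a strictly
decreasing function of $\lambda_\alpha$. The noisiest channel again belongs to $\lmin$.

Ordinary GWs do excite this channel. Choose axes in which its eigenvector is
$\diag(w_1,w_2,w_3)$ with $w_1\ge w_2\ge w_3$. The linearly polarized wave
$\diag(1,0,-1)/\sqrt2$ has squared overlap $(w_1-w_3)^2/2=1-\frac32w_2^2\ge3/4$ with it.

We therefore define $\Lambda_K=\max\lmin$, the maximum being taken over all
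$n_1,\dots,n_K$. It exists by compactness. For $K\le4$ the matrix $F$ is singular and
$\Lambda_K=0$. In general $\lmin\le K/5$, with equality exactly when $F=(K/5)I$. We call
such layouts \emph{isotropic}.

\subsection{A constraint on the coupling matrix}

Not every positive matrix of trace $K$ comes from a layout, because the vectors $v(n)$
satisfy a quadratic identity. To express it we use the product on $\cH$ associated with
Cartan's cubic form \cite{Cartan},
\begin{equation}\label{prod}
u\circ w=J_uw=\sqrt6\left(\frac{uw+wu}{2}-\frac{u\cdot w}{3}I\right).
\end{equation}
The form $u\cdot(w\circ w')=\sqrt6\tr(uww')$ is symmetric in its three arguments. Direct
multiplication, together with $\tr w^4=\frac12(\tr w^2)^2$, gives
\begin{equation}\label{idem}
v(n)\circ v(n)=v(n),\qquad |w\circ w|=|w|^2 .
\end{equation}

Once axes are chosen, $\cH$ is the orthogonal sum of the plane $\cD$ of diagonal matrices
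and the three-dimensional space $\cO$ of off-diagonal ones. In $\cD$ take
$g_1=\diag(-1,-1,2)/\sqrt6$ and $g_2=\diag(1,-1,0)/\sqrt2$. In $\cO$ take the unit
vectors $f_l$ whose nonzero entries are $jk$ and $kj$, where $\{j,k,l\}=\{1,2,3\}$. Then
\begin{equation}\label{table}
g_1\circ g_1=g_1,\quad g_2\circ g_2=-g_1,\quad g_1\circ g_2=-g_2,\quad
u\circ f_l=-\sqrt{\tfrac32}\,u_{ll}\,f_l\quad(u\in\cD).
\end{equation}
For a unit $u\in\cD$, the operator $J_u$ is thus a reflection on $\cD$. Its eigenvalues on
$\cO$ have zero sum and modulus at most one, because $|u_{ll}|\le\sqrt{2/3}$. Every $u$
can be diagonalized, so for all unit $u$
\begin{equation}\label{J}
\tr J_u=0,\qquad -I\le J_u\le I .
\end{equation}

Now let $s=\sum_iv_i$, and suppose that $E=F-\lambda I\ge0$. By Eq.~(\ref{idem}),
$u\cdot v_i=v_i\cdot J_uv_i$. Summing over $i$ and using Eq.~(\ref{J}), we find
\begin{equation}\label{key}
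u\cdot s=\tr(J_uE),\qquad\text{hence}\qquad |s|\le\tr E=K-5\lambda .
\end{equation}
This is the constraint on which the upper bounds rest.

\section{Isotropic layouts}\label{sec:iso}

\subsection{Angular sensitivity and sidereal time}

For an isotropic layout, Eq.~(\ref{q}) becomes
$\tilde q_i=-\kappa\omega^4\,v_i\cdot\tilde h/D(K/5)$. Consider an unpolarized wave along
$\hat k$, with mean square amplitude $H$ in each of two orthonormal polarizations. By the
$|m|=2$ components of Eq.~(\ref{comp}),
\begin{equation}\label{pattern}
\langle|\tilde q_i|^2\rangle=\frac{3H\kappa^2\omega^8}{4D(K/5)^2}
\left[1-(n_i\cdot\hat k)^2\right]^2 .
\end{equation}
Each resonator has the pattern of a bar. The dependence on sidereal time enters only
through $n_i\cdot\hat k=\sin\delta\sin\delta_i+\cos\delta\cos\delta_i\cos\Phi_i$, where
$\delta$ and $\delta_i$ are the declinations of $\hat k$ and $n_i$, and $\Phi_i$ is the
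difference of their hour angles.

For any wave, polarized or not,
\begin{equation}\label{sum}
\sum_i|\tilde q_i|^2=\frac K5\,\frac{\kappa^2\omega^8}{D(K/5)^2}\,|\tilde h|^2 ,
\end{equation}
which depends neither on direction nor on sidereal time. Reference \cite{Gasparini}
reports that the summed TIGA sensitivity varies over the sky. Equation (\ref{sum}) shows
that it does not, as a consequence of the relation $\mathbf{Y}\mathbf{Y}^T\propto I$
stated there and in \cite{JM}.

\subsection{The cases $K=6$ and $K\ge9$}

Equation (\ref{key}) gives $s=0$ for an isotropic layout. The rank-five projector
$(5/K)V^TV$ then annihilates the vector $(1,\dots,1)$, so that
\begin{equation}\label{Q}
Q_{ij}=\delta_{ij}-\frac{1+5P_2(t_{ij})}{K}
\end{equation}
is an orthogonal projector of rank $K-6$. This is the usual argument for spherical
designs \cite{DGS}. It requires $K\ge6$. For $K=6$ it says that $t_{ij}^2=1/5$ for
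$i\ne j$, which characterizes the six diagonals of the icosahedron. These form the TIGA,
for which $F=(6/5)I$ \cite{JM}.

The entries of $v(n)v(n)^T$ are even polynomials of degree at most four, and the
spherical average of this matrix is $I/5$. A layout is therefore isotropic if all
spherical harmonics of degree 2 and 4 sum to zero on it. This can be arranged with
regular polygons on parallels, as in \cite{Bajnok,Reznick}. The harmonics with $m=0$
require $x=\cos^2\theta$ to have mean $1/3$ and variance $4/45$.

For $K\ge10$, take two regular polygons with $N_1=\lceil K/2\rceil$ and
$N_2=\lfloor K/2\rfloor$ vertices, at
\begin{equation}
x_1=\frac13-\sqrt{\frac{4N_2}{45N_1}},\qquad x_2=\frac13+\sqrt{\frac{4N_1}{45N_2}} .
\end{equation}
Both values lie in $(0,1)$. The harmonics with $1\le|m|\le4$ cancel on each polygon,
since $N_1,N_2\ge5$.

For $K=9$, take three equilateral triangles in the northern hemisphere, at
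$x_1=x_2=\frac13-\sqrt{2/45}$ and $x_3=\frac13+2\sqrt{2/45}$, with azimuths $\phi$,
$-\phi$ and $0$. The only remaining harmonics are
$\sin^3\theta\cos\theta\,e^{\pm3i\phi}$. They cancel if $2w_1\cos3\phi+w_3=0$, where
$w_k=x_k^{1/2}(1-x_k)^{3/2}$. A solution exists because $w_1\simeq0.288$ and
$w_3\simeq0.105$.

Thus $\Lambda_K=K/5$ for $K=6$ and for all $K\ge9$.

\subsection{The case of eight resonators}

Suppose that an isotropic layout with $K=8$ exists. Then $Q$ has rank two and diagonal
$1/4$, so $Q_{ij}=\frac14\cos(\gamma_i-\gamma_j)$ for eight points $\gamma_i$ on a
circle. Equation (\ref{Q}) gives
\begin{equation}\label{f}
|t_{ij}|=f(\gamma_i-\gamma_j)\quad(i\ne j),\qquad
f(\gamma)=\sqrt{\frac{3-4\cos\gamma}{15}} .
\end{equation}
Any two points are therefore at least $\arccos(3/4)>41.4^\circ$ apart. The eight sums of
three consecutive gaps have mean $135^\circ$, so some four consecutive points, labelled
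$1,2,3,4$, span at most $135^\circ$. We will show that $n_1,\dots,n_4$ are linearly
independent, which is absurd.

On $[\arccos(3/4),\pi]$ the function $f$ is increasing. It is also concave, since $f''$
has the sign of $-2\cos^2\gamma+3\cos\gamma-2<0$. To bound the $|t_{ij}|$ from above, we
may thus enlarge the three gaps until they sum to $135^\circ$. We write them as
$45^\circ+3.6^\circ\delta_k$, with $\delta_k\ge-1$ and $\delta_1+\delta_2+\delta_3=0$.

The tangents to $f$ at $45^\circ$ and $90^\circ$ are $0.10695+0.05539\,\delta$ and
$0.44721+0.01873\,\delta$ to five decimals, with $\delta$ in units of $3.6^\circ$. Also
$f(135^\circ)<0.624$. Since $-1\le\delta_k\le2$, we obtain
\begin{align}\label{N}
|t_{k,k+1}|&\le0.108+0.056\,\delta_k,& |t_{14}|&\le0.624,\nonumber\\
|t_{13}|&\le0.448-0.019\,\delta_3,& |t_{24}|&\le0.448-0.019\,\delta_1 .
\end{align}

Let $N(\delta)$ be the symmetric $4\times4$ matrix with zero diagonal and with these
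upper bounds as entries. Its largest eigenvalue is convex in $\delta$, so it is maximal
at a vertex of the triangle of allowed $\delta$. At two of the vertices we have
\begin{align}
N(-1,2,-1)\,(10,7,7,10)^T&=(9.873,\ 6.730,\ 6.730,\ 9.873)^T,\nonumber\\
N(2,-1,-1)\,(100,64,56,93)^T&=(98.264,\ 63.042,\ 54.864,\ 91.552)^T .
\end{align}
The third vertex is the second with the labels reversed. In each case a nonnegative
matrix strictly reduces every component of a positive vector, so its spectral radius is
below one. The Gram matrix of $n_1,\dots,n_4$ then differs from the identity by a matrix
of norm below one, and it is invertible. This is the contradiction.

It follows that $\Lambda_8<8/5$. It also follows that no spherical 5-design of 16 points
on $S^2$ is centrally symmetric, although 16-point 5-designs without a center of symmetry
exist \cite{Reznick,HS}.

For a lower bound, put four resonators at the vertices of a square on the parallel
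$\cos^2\theta=x$, and four on the equator at azimuths $0^\circ$, $45^\circ$, $90^\circ$
and $135^\circ$. By Eq.~(\ref{comp}), $F$ does not mix different values of $|m|$. It
equals $1+(3x-1)^2$ for $m=0$ and $6x(1-x)$ for $|m|=1$, and it is at least $3/2$ for
$|m|=2$. The choice $x=(6+\sqrt6)/15$ gives $\lmin=(32+2\sqrt6)/25\simeq1.476$.

\section{The optimal layouts of five and seven resonators}\label{sec:opt}

\subsection{The case of five resonators}

Take any layout with $K=5$ and $\lambda=\lmin>0$. The $v_i$ form a basis of $\cH$, so
there are a unit vector $u$ and a number $c>0$ such that $u\cdot v_i=c$ for all $i$.
Then $u\cdot Fu=5c^2$ and $u\cdot s=5c$. The definition of $\lambda$ and Eq.~(\ref{key})
give
\begin{equation}\label{five}
\lambda\le5c^2,\qquad c\le1-\lambda .
\end{equation}
Hence $\lambda\le5(1-\lambda)^2$. Since $\lambda\le1$, this means
\begin{equation}\label{L5}
\lambda\le\frac{11-\sqrt{21}}{10}\simeq0.6417 .
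\end{equation}

Suppose that equality holds. Then both inequalities in Eq.~(\ref{five}) are equalities.
The first gives $Eu=0$. The second gives $\tr[(I-J_u)E]=0$, so that $J_uw=w$ for every
$w$ in the range of $E$.

Take a unit vector $w$ in this range, which is not trivial because $\tr E>0$. We have
$u\cdot(w\circ w)=1$, and Eq.~(\ref{idem}) forces $w\circ w=u$. Also $w\cdot u=0$, that
is $\tr w^3=0$. In suitable axes, therefore, $w=g_2$ and $u=-g_1=-v(\hat z)$.

The condition $u\cdot v_i=c=1-\lambda$ now places the five resonators, after moving some
to their antipodes, on the parallel
\begin{equation}\label{ring}
\cos^2\theta=\frac{6-\sqrt{21}}{15},\qquad\theta\simeq72.10^\circ .
\end{equation}
By Eq.~(\ref{table}), the eigenspace $J_u=1$ is the plane $|m|=2$. Thus $F$ has no
elements between $m=0$ and $|m|=1,2$, and Eq.~(\ref{comp}) gives
$\sum_je^{i\phi_j}=\sum_je^{2i\phi_j}=0$. The first two elementary symmetric functions of
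the numbers $e^{i\phi_j}$ vanish. Since these numbers have modulus one, complex
conjugation shows that the third and fourth vanish too. They are therefore the fifth
roots of a constant, and the resonators form a regular pentagon.

Conversely, a regular pentagon at $\cos^2\theta=x$ has the eigenvalues \cite{Lobo}
\begin{equation}
\tfrac54(3x-1)^2,\qquad \tfrac{15}{2}x(1-x)\ \text{(twice)},\qquad
\tfrac{15}{8}(1-x)^2\ \text{(twice)} .
\end{equation}
On the parallel (\ref{ring}), the first three equal the bound (\ref{L5}) and the other two
are $1.537$. This pentagon is thus the unique optimal layout.

The PHC is the pentagon at $67.617^\circ$, an angle chosen to fit a polyhedral shape and
to space the frequencies evenly \cite{Lobo}. It has $\lmin\simeq0.399$. Moving the ring
by $4.5^\circ$ raises $\lmin$ by $61\%$ and the narrowest splitting by $27\%$. For
comparison, a TIGA with one resonator removed has $\lmin=1/5$.

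Unequal masses cannot improve on Eq.~(\ref{L5}) at fixed total mass. Tuned resonators
with mass ratios $\epsilon m_i$, where $\sum m_i=5$, give $F=\sum m_iv_iv_i^T$. With
$s=\sum m_iv_i$, Eqs.~(\ref{key}) and (\ref{five}) are unchanged.

\subsection{The case of seven resonators}

Put three resonators on the coordinate axes and four on the diagonals
$(\pm1,\pm1,1)/\sqrt3$. The first group contributes $\frac32I$ on $\cD$, and the second
contributes $\frac43I$ on $\cO$. The spectrum is
\begin{equation}
\left(\tfrac32,\ \tfrac32,\ \tfrac43,\ \tfrac43,\ \tfrac43\right).
\end{equation}
We will prove that no other layout has $\lmin\ge4/3$.

Assume from now on that $K=7$ and $E=F-\frac43I\ge0$. Then $\tr E=1/3$, and with
Eq.~(\ref{key}) we have
\begin{equation}\label{start}
\tfrac43I\le F\le\tfrac53I,\qquad |s|\le\tfrac13 .
\end{equation}
The $v_i$ are distinct, since two equal ones would give $F$ an eigenvalue of at least 2.
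They lie on a sphere, so no three of them are collinear.

Seven points in five dimensions satisfy a nontrivial relation $\sum c_iv_i=0$ with
$\sum c_i=0$. After changing the overall sign and relabelling, we may assume that
$c_1,\dots,c_4\ge0$. These four do not all vanish, because $v_5,v_6,v_7$ are not
collinear. Let $d$ be the point nearest to the origin on the plane through
$v_5,v_6,v_7$.

The plan is to bound $|s|$ from below using resonators 1 to 4, and from above using
resonators 5 to 7. The two bounds will be compatible only if $d=0$.

\subsubsection{A lower bound on $|s|$}

We show here that
\begin{equation}\label{lower}
|s|\ge2.09\,|d| .
\end{equation}
We may assume that $d\ne0$. In this step the index $i$ runs from 1 to 4.

Project orthogonally on the three-dimensional subspace perpendicular to $v_5-v_6$ and
$v_5-v_7$. The vectors $v_5,v_6,v_7$ all go to $d$, and $v_i$ goes to a vector $x_i$ with
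$|x_i|\le1$. Let $U$ be the $3\times5$ matrix with columns $\sqrt3\,d,x_1,\dots,x_4$,
numbered from 0 to 4, and let $o=(\sqrt3,1,1,1,1)^T$. Then $UU^T$ is the compression of
$F$ to this subspace, and $s'=Uo$ is the projection of $s$.

Put $C=(UU^T)^{-1}$. By Eq.~(\ref{start}), the eigenvalues of $C$ lie in $[3/5,3/4]$.
Define
\begin{equation}
r^2=3\,d\cdot Cd>0,\qquad \sigma=s'\cdot Cs'\le\tfrac1{12} .
\end{equation}
The matrix $P=I-U^TCU$ projects on the two-dimensional kernel of $U$. Its columns
$z_0,\dots,z_4$ satisfy
\begin{equation}\label{z}
|z_0|^2=1-r^2,\qquad |z_i|^2=\tfrac14+\rho_i,\qquad \rho_i\ge0,\qquad\sum\rho_i=r^2,
\end{equation}
where the last relation is $\tr P=2$. Moreover,
\begin{equation}\label{Po}
|Po|^2=7-\sigma,\qquad (Po)_i=1-x_i\cdot Cs'\in[\tfrac34,\tfrac54],\qquad
(Po)_0=\sqrt3\,(1-d\cdot Cs')>0 .
\end{equation}

\emph{A first basis of the kernel.} Let $a=Po/\sqrt{7-\sigma}$. Let
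$c=(c_0,c_1,\dots,c_4)$ with $c_0=-\sum c_i/\sqrt3$, rescaled to unit length. The
projected linear relation says that $Uc=0$. Also $c\cdot o=0$, so $a$ and $c$ form an
orthonormal basis of the kernel. In this basis $z_j=(a_j,c_j)$ for $j=0,\dots,4$.

Equation (\ref{Po}) gives $a_i>0$ and $9/112\le a_i^2\le75/332$. Each $z_i$ therefore
lies in the first quadrant. Its polar angle $\vartheta_i$ satisfies
\begin{equation}\label{vartheta}
\cos\vartheta_i\le2a_i\le\sqrt{75/83},\qquad\text{so that}\qquad
\vartheta_i>18.08^\circ .
\end{equation}

The numbers $m_i=(\frac14-a_i^2)^{1/2}$ lie in $[m,3m]$ with $m=0.15$. They satisfy
$c_i\ge m_i$ and $\sum m_i^2=a_0^2$. Summing the inequalities $(m_i-m)(m_i-3m)\le0$, we
get
\begin{equation}
4m\sum m_i\ge a_0^2+12m^2\ge4\sqrt3\,m\,a_0 .
\end{equation}
Hence $-c_0\ge a_0>0$. The direction of $z_0$ is thus $(\sin\chi,-\cos\chi)$ with
$0<\chi\le45^\circ$, and $r<1$.

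\emph{A second basis.} Now use the unit vectors $\xi=a\sin\chi-c\cos\chi$ and
$\beta=a\cos\chi+c\sin\chi$. The first is parallel to $z_0$, so $\xi_0=\sqrt{1-r^2}$ and
$\beta_0=0$. Orthonormality gives $\sum\xi_i^2=r^2$ and $\sum\xi_i\beta_i=0$. With
$\varphi_i=\chi-\vartheta_i$ we have
\begin{equation}
\xi_i=|z_i|\sin\varphi_i,\qquad\beta_i=|z_i|\cos\varphi_i>0 .
\end{equation}

Define $\mu$ by $\mu r^2=\sum\xi_i$. Computing $\xi\cdot o=\xi\cdot Po$ in the two bases
gives
\begin{equation}\label{chi}
\sqrt{7-\sigma}\,\sin\chi=\mu r^2+\sqrt{3(1-r^2)} .
\end{equation}
Since $(Po)_0=\xi_0\,(\xi\cdot o)$, Eq.~(\ref{Po}) also gives
\begin{equation}\label{ds}
\sqrt3\,d\cdot Cs'=r^2\left(\sqrt3-\mu\sqrt{1-r^2}\right).
\end{equation}
By the Cauchy--Schwarz inequality the left side is at most $r\sqrt\sigma$. Therefore
\begin{equation}\label{r}
r\left(\sqrt3-\mu\sqrt{1-r^2}\right)\le1/\sqrt{12}<0.289 .
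\end{equation}

\emph{An estimate of $\mu$.} We write $\mu r^2=\sum\xi_i(1-2\beta_i)$ and bound each
term. Let $T>0$ be any upper bound for the numbers $\tan(\varphi_i/2)$. If $\xi_i>0$,
then $|z_i|\ge\frac12$ gives
\begin{equation}
1-2\beta_i\le1-\cos\varphi_i=\sin\varphi_i\tan(\varphi_i/2)\le2T\xi_i .
\end{equation}
If $\xi_i<0$, we use instead
\begin{equation}
2\beta_i-1\le2\beta_i^2-\tfrac12=2(\rho_i-\xi_i^2) .
\end{equation}

Let $yr$, with $0\le y\le1$, be the largest modulus of a negative $\xi_i$, or zero if
there is none. The terms with $\xi_i>0$ contribute at most $2Tr^2(1-y^2)$. Those with
$\xi_i<0$ contribute at most $2yr\sum\rho_i-2(yr)^3$. Together,
\begin{equation}\label{mu}
\mu\le2(1-y^2)(T+ry).
\end{equation}
We apply this twice, using $2y(1-y^2)<0.77$ and $(1-y^2)(1+y)\le32/27$.

First, $\chi\le45^\circ$ and Eq.~(\ref{vartheta}) give $\varphi_i<27^\circ$, so we may
take $T=1/4$. Then $\mu\le0.5+0.77r$. Since $r\sqrt{1-r^2}\le\frac12$, we have
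$\mu\sqrt{1-r^2}\le0.885$, and Eq.~(\ref{r}) gives $r<0.35$. In particular
$\mu<\sqrt3/2$. The right side of Eq.~(\ref{chi}) is then at most
$\mu r^2+\sqrt3(1-r^2/2)\le\sqrt3$. Thus $\sin^2\chi\le36/83$, and $\chi<41.20^\circ$.

We now have $\varphi_i<23.12^\circ$, so we may take $T=0.205$. Writing
$T+ry=T(1+y)+(r-T)y$ in Eq.~(\ref{mu}), we obtain
\begin{equation}
\mu\le0.486+0.77\max(r-0.205,\,0).
\end{equation}
For $0.24\le r<0.35$, the left side of Eq.~(\ref{r}) would be at least
$r(1.4-0.77r)>0.291$, which is impossible. Hence $r<0.24$ and $\mu\le0.513$.

Equation (\ref{ds}) now yields
\begin{equation}\label{ds2}
|Cd|\,|s'|\ge d\cdot Cs'\ge(3-0.513\sqrt3)\;d\cdot Cd\ge2.11\;d\cdot Cd .
\end{equation}
Finally, $(C-\frac35I)(C-\frac34I)\le0$ gives the Kantorovich inequality
\begin{equation}
\tfrac{27}{20}\,d\cdot Cd\ge|Cd|^2+\tfrac9{20}|d|^2\ge\tfrac3{\sqrt5}\,|d|\,|Cd| .
\end{equation}
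Thus $d\cdot Cd\ge0.993\,|d|\,|Cd|$. Since $|s|\ge|s'|$ and $2.11\times0.993>2.09$, this
proves Eq.~(\ref{lower}). Together with Eq.~(\ref{start}), it implies
\begin{equation}\label{dsmall}
|d|<0.16 .
\end{equation}

\subsubsection{Three resonators are nearly orthogonal}

In this step $j,k,l$ run over $5,6,7$, and they are distinct when they appear together.
Let $\tau=t_{56}^2+t_{57}^2+t_{67}^2$. Write $d=\frac13\sum(1+\delta_j)v_j$ with
$\sum\delta_j=0$. By Eq.~(\ref{v}),
\begin{equation}\label{dd}
6|d|^2=|\delta|^2+2\sum_{j<k}(1+\delta_j)(1+\delta_k)\,t_{jk}^2 .
\end{equation}

The matrix $\frac13\sum(1+\delta_j)n_jn_j^T=\frac13I+\sqrt{2/3}\,d$ is positive definite
by Eq.~(\ref{dsmall}). Testing it on a vector orthogonal to $n_k$ and $n_l$ shows that
$1+\delta_j>0$. Equation (\ref{dd}) then gives $|\delta|\le\sqrt6\,|d|<0.4$. Since
$\delta_l\le\sqrt{2/3}\,|\delta|<\frac12$, we have
\begin{equation}
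(1+\delta_j)(1+\delta_k)=1-\delta_l+\delta_l^2-\tfrac12|\delta|^2\ge(1-x)^2,\qquad
x=|\delta|/\sqrt6 .
\end{equation}
Therefore $|d|^2\ge x^2+\frac\tau3(1-x)^2\ge\tau/(3+\tau)$, and
\begin{equation}\label{tau}
\tau\le\frac{3|d|^2}{1-|d|^2}\le3.08\,|d|^2<0.079 .
\end{equation}

Let $G$ be the Gram matrix of $n_5,n_6,n_7$. We choose the axes by symmetric
orthogonalization \cite{Lowdin}, so that these three vectors are the columns of the
positive matrix $W=G^{1/2}$. Call the off-diagonal entries $\nu_l=W_{jk}$. Comparing
eigenvalues gives $\|W-I\|\le\|G-I\|$ in the Frobenius norm, so $|\nu|^2\le\tau$.

We have $t_{jk}=\nu_l(W_{jj}+W_{kk})+\nu_j\nu_k$ and $W_{jj}\ge\sqrt{1-|\nu|^2}$.
Multiply by $\nu_l$, sum over $l$, and use $3|\nu_5\nu_6\nu_7|\le|\nu|^3/\sqrt3$. The
Cauchy--Schwarz inequality then gives
\begin{equation}
\sqrt\tau\ge|\nu|\left(2\sqrt{1-|\nu|^2}-|\nu|/\sqrt3\right).
\end{equation}
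For $|\nu|^2<0.079$ the bracket exceeds $1.75$, so in fact $|\nu|^2<0.026$. The bracket
then exceeds $1.88$, and $6|\nu|^2\le1.7\,\tau$.

In these axes, the squared norm of the $\cO$ component of $v(n)$ is
\begin{equation}\label{off}
3(n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2)\le3(n_y^2+n_z^2),
\end{equation}
and similarly with the axes permuted. Let $\Theta$ be the sum of these squared norms for
$v_5,v_6,v_7$. Then $\Theta\le6|\nu|^2$, and Eq.~(\ref{tau}) gives
\begin{equation}\label{Theta}
\Theta\le5.24\,|d|^2<\tfrac17 .
\end{equation}

\subsubsection{An upper bound on $|s|$}

We keep the same axes and show that
\begin{equation}\label{upper}
|s|^2\le0.81\,\Theta .
\end{equation}
We may assume that $s\ne0$.

The compression of $\sum_{j=5}^7v_jv_j^T$ to $\cD$ has trace $3-\Theta$. Its eigenvalues
are at most $3/2$. Indeed, for diagonal $w$ we have
$w\cdot v_j=\sqrt{3/2}\sum_pW_{pj}^2w_{pp}$, and the doubly stochastic matrix
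$(W_{pj}^2)$ is a contraction. The other four resonators add a positive semidefinite
term. Hence the eigenvalues $\eta_1^2\ge\eta_2^2$ of the compression $E_\cD$ of $E$,
with $\eta_1,\eta_2\ge0$, satisfy
\begin{equation}\label{eta}
\eta_1^2\ge\tfrac16-\Theta_1,\qquad\eta_2^2\ge\tfrac16-\Theta_2,\qquad
\Theta_1,\Theta_2\ge0,\qquad\Theta_1+\Theta_2=\Theta .
\end{equation}
In particular $E_\cD$ is invertible, and the compression of $E$ to $\cO$ has trace at
most $\Theta$.

Let $u=s/|s|$, with components of norm $\cos\gamma$ in $\cD$ and $\sin\gamma$ in $\cO$.
Put $Z=I-J_u\ge0$. By Eq.~(\ref{key}), $\tr(ZE)=\frac13-|s|$. By Eq.~(\ref{table}), the
$\cD\cD$ block of $Z$ is $I-R\cos\gamma$ with $R$ a reflection, and the $\cO\cD$ block has
Frobenius norm $\sin\gamma$.

For the orthonormal basis $g_1,g_2$ of $\cD$, define $y_p=E^{1/2}E_\cD^{-1/2}g_p$ and
\begin{equation}
X=\sum_{p=1,2}(Zg_p)\cdot(E^{1/2}y_p).
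\end{equation}
The vectors $y_1,y_2$ are orthonormal, and $\sum_pg_p\cdot Zg_p=2$. Splitting $Z$ into two
factors $Z^{1/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Xup}
X\le\sqrt{2\tr(ZE)}=\sqrt{2\left(\tfrac13-|s|\right)} .
\end{equation}

On the other hand, the $\cD$ component of $E^{1/2}y_p$ is $E_\cD^{1/2}g_p$. The $\cO$
components of the two vectors $E^{1/2}y_p$ have total squared norm at most $\Theta$.
Separating the two contributions to $X$, we find
\begin{equation}\label{Xlow}
X\ge\eta_1+\eta_2-(\eta_1-\eta_2)\cos\gamma-\sqrt\Theta\,\sin\gamma
\ge\eta_1+\eta_2-\sqrt{(\eta_1-\eta_2)^2+\Theta} .
\end{equation}
The last expression is nondecreasing in each $\eta_p$. At fixed $\eta_1^2+\eta_2^2$, it
decreases as $|\eta_1-\eta_2|$ grows. Under the constraints (\ref{eta}) it is therefore
smallest for $\eta_1^2=\frac16$ and $\eta_2^2=\frac16-\Theta$.

Put $6\Theta=\sin^2\psi$ with $0\le\psi<\pi/2$, and let $x=\sin(\psi/2)$. The smallest
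value is then $2(1-x-x^2)/\sqrt6$. It is positive, because $\Theta<1/7$ implies $x<0.56$.
Comparing with Eq.~(\ref{Xup}) and squaring, we obtain
\begin{equation}
|s|\le\tfrac13\left[1-(1-x-x^2)^2\right]=\tfrac13\,x(1-x^2)(2+x).
\end{equation}
Since $\Theta=\frac23x^2(1-x^2)$, this says that
$|s|^2\le\frac16(1-x^2)(2+x)^2\,\Theta$. The coefficient is largest at $x=(\sqrt3-1)/2$,
where it equals $(3+2\sqrt3)/8<0.81$. This proves Eq.~(\ref{upper}).

\subsubsection{The optimal layout}

Equations (\ref{lower}), (\ref{upper}) and (\ref{Theta}) give
\begin{equation}
4.36\,|d|^2\le|s|^2\le0.81\times5.24\,|d|^2\le4.25\,|d|^2 .
\end{equation}
Hence $d=0$. By Eq.~(\ref{tau}), the vectors $n_5,n_6,n_7$ are orthonormal, and they lie
along our axes.

The trace of $F$ on $\cO$ must be at least $3\times\frac43=4$, and only resonators 1 to 4
contribute to it. Each contributes the left side of Eq.~(\ref{off}). This is at most one,
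with equality only if $n_x^2=n_y^2=n_z^2=1/3$. The four resonators thus lie on diagonals
of the cube. Being distinct, they occupy all four. We conclude that $\Lambda_7=4/3$, and
that the optimal layout is unique.

The optimum has close competitors of a different shape. One resonator at the pole and a
regular hexagon at $\cos^2\theta=x$ give the eigenvalues $1+\frac32(3x-1)^2$, $9x(1-x)$
twice, and $\frac94(1-x)^2$ twice. At $x=0.179$ this layout has $\lmin>1.32$. At $x=1/5$
it has $\tr F^2=9.832$, below the value $59/6$ of the cube layout. The cube layout
therefore does not minimize the variance of the spectrum, and its optimality could not
have been obtained from that pair energy.

\section{Summary and Conclusions}\label{sec:end}

We have found the radial layouts that maximize the weakest quadrupole coupling of a
spherical antenna, for every number of identical resonators other than eight. The values
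are those of Eq.~(\ref{main}). They give sharp limits on the narrowest doublet, through
Eq.~(\ref{split}), and on the readout noise of the worst channel outside the doublets.

Five resonators should form a regular pentagon at $72.10^\circ$ from its axis. Six should
form the TIGA. Seven should lie on the axes and diagonals of a cube, which gives $20/21$
of the isotropic value $K/5$. By contrast, adding a seventh resonator anywhere to a TIGA
leaves $\lmin$ at $6/5$. Complete isotropy, with a total response independent of source
position and sidereal time, is available for six resonators and for nine or more, and in
no other case.

For eight resonators we have excluded isotropy and given a layout that reaches $92\%$ of
the isotropic value. The exact optimum remains open.

Our criterion treats the five quadrupole amplitudes alike. An average over the sky, or a
search for one known waveform with thermal and back-action noise included, defines a
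different problem and may select a different layout. The model also neglects tangential
coupling and the splitting of the modes by the suspension. A natural next step is to
include this splitting, which gives the sphere a preferred axis, and to optimize the
orientation of the layout with respect to it.

\end{document}
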